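\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\clk}{\sigma}
\newcommand{\si}{\Sigma}
\newcommand{\er}{\varepsilon}
\newcommand{\za}{\zeta}
\newcommand{\ph}{\varphi}
\newcommand{\cph}{C_\varphi}
\newcommand{\Dbb}{\mathbb D}
\newcommand{\Tbb}{\mathbb T}
\newcommand{\cd}{{\mathbb C}^d}
\newcommand{\spd}{S_d}
\newcommand{\bd}{B_d}
\newcommand{\plh}{PM}
\newcommand{\kla}{I^*(H^2)}
\newcommand{\ksm}{I_*(H^2)}

\begin{document}

\title[Clark measures by elementary methods]
{Clark measures on the complex sphere by elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 32A35; Secondary 30J05, 31C10, 32A26, 47B33}

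\keywords{Clark measure, inner function, model space, pluriharmonic measure,
composition operator}

\begin{abstract}
Let $I$ be an inner function in the unit ball of $\mathbb{C}^d$ and let
$\sigma_\alpha$ be one of its Clark measures. Aleksandrov and Doubtsov proved
that the Clark operator $U_\alpha: H^2\ominus IH^2\to L^2(\sigma_\alpha)$ is
unitary, and that $f\sigma_\alpha$ is pluriharmonic exactly when $U_\alpha^*f$
lies in the small model space. We give a short, self-contained proof of both
assertions. Two explicit approximation formulas replace slice measures,
Poltoratski's theorem, total singularity and the Cole--Range theorem.
We also obtain their formula for the essential norm of a composition operator
without using counting functions.
\end{abstract}

\maketitle

\section{Introduction}\label{s_int}

We write $\bd$ for the open unit ball in $\cd$, $\spd$ for its boundary, and
$\si=\si_d$ for the rotation-invariant probability measure on $\spd$; also,
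$\Dbb=B_1$ and $\Tbb=S_1$. The Cauchy kernel and the invariant Poisson kernel
are
\[
C(z,\za)=(1-\langle z,\za\rangle)^{-d},\qquad
P(z,\za)=\frac{C(z,\za)C(\za,z)}{C(z,z)}.
\]
Functions in the Hardy space $H^2=H^2(\bd)$ are identified with their radial
limits, and $H^2_0$ consists of those vanishing at the origin. An integral with
no domain indicated is taken over $\spd$.

\subsection{Pluriharmonic measures and Clark measures}
For a complex Borel measure $\mu$ on $\spd$ and $z\in\bd$, put
\[
P[\mu](z)=\int P(z,\za)\,d\mu(\za),\qquad
\mu_+(z)=\int C(z,\za)\,d\mu(\za).
\]
The class $\plh(\spd)$ of \textsl{pluriharmonic} measures is defined by
requiring $P[\mu]$ to be pluriharmonic; equivalently, $P[\mu]=a+\overline b$
with $a$ and $b$ holomorphic in $\bd$. The \textsl{Clark measures}
$\clk_\al=\clk_\al[\ph]$, $\al\in\Tbb$, of a holomorphic function
$\ph:\bd\to\Dbb$ are the positive measures determined by
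\begin{equation}\label{e_clark}
P[\clk_\al]=\frac{1-|\ph|^2}{|\al-\ph|^2}.
\end{equation}

\subsection{Clark measures and model spaces}
Suppose that $I:\bd\to\Dbb$ is \textsl{inner}, that is, $I$ is holomorphic and
$|I|=1$ $\si$-a.e. The large and the small model spaces of $I$ are
\[
\kla=H^2\ominus IH^2,\qquad \ksm=\{F\in H^2:\ I\overline F\in H^2_0\}.
\]
The first contains the second and has the reproducing kernels
\[
K_w=(1-\overline{I(w)}I)\,C(\cdot,w),\quad w\in\bd.
\]
Extending the one-dimensional construction of Clark \cite{Cl72}, Aleksandrov
and Doubtsov obtained the following theorem, which they had announced in
\cite{AD19}. Our main purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorems~1.1 and~5.1]{AD20}}]\label{t_main}
Let $I$ be inner in $\bd$, $d\ge2$, let $\al\in\Tbb$ and
$\clk_\al=\clk_\al[I]$. The rule
\[
U_\al K_w=(1-\al\overline{I(w)})\,C(\cdot,w),\quad w\in\bd,
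\]
determines a unitary operator $U_\al:\kla\to L^2(\clk_\al)$. For every
$f\in L^2(\clk_\al)$, the conditions below are equivalent:
\begin{itemize}
\item[(i)] $U_\al^*f\in\ksm$;
\item[(ii)] $f\clk_\al\in\plh(\spd)$.
\end{itemize}
\end{theorem}

The theorem has two difficult points. The first is that $U_\al$ is onto; this
may fail in the polydisk \cite{Do20}. In \cite{AD20}, it is deduced from the
total singularity of $\clk_\al$ and the Cole--Range theorem \cite{CR72} on
Henkin measures. The second is the implication (i)$\Rightarrow$(ii). Its proof
in \cite{AD20} applies Poltoratski's theorem \cite{Po93} on almost every
complex line through the origin, builds a pluriharmonic measure from the
slices, and identifies it with $f\clk_\al$ by using total singularity and the
Cole--Range theorem again. The last two tools are also used in \cite{ADdBR}.
Calzi \cite{Ca24} carries much of the theory over to bounded symmetric domains
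and attributes the sharper results in the ball to the theorems of Henkin and
Cole--Range.

We use none of these results. For $\al=1$, the two points are settled by
the formulas
\begin{align}
\overline{\za_j}&=\lim_{n\to\infty}\lim_{r\to1-}
\int_0^r\frac{\partial (I^n)}{\partial z_j}(t\za)\,dt
&&\text{in } L^2(\clk_1),\label{e_one}\\
(U_1F)\,\clk_1&=\lim_{r\to1-}F\,\frac{1-r^2}{|1-rI|^2}\,\si
&&\text{weak$^*$, for } F\in\kla.\label{e_two}
\end{align}
The first follows from Cauchy's estimate for a derivative and gives
surjectivity. The second follows from the Cauchy--Schwarz inequality and gives
(i)$\Rightarrow$(ii), since the measures on its right-hand side are visibly
pluriharmonic when $F\in\ksm$.

Several ingredients are borrowed. The integral in \eqref{e_one} and the
tangential estimate that goes with it come from Leibenson's solution of
Gleason's problem; see \cite[Sect.~6.6]{Ru80}. Taking high powers, which are
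small in the ball but equal to $1$ where a given measure lives, is a familiar
device in the theory of Henkin measures \cite[Chap.~9]{Ru80}. The weight in
\eqref{e_two} is that of the Crofoot transform \cite{Cr94}, and identity
\eqref{e_crofoot} below is known in several variables; see \cite{AD24} and
\cite[Sect.~3.1]{Do20}. The verification that $U_\al$ is isometric is the one in
\cite{AD20}. So is the idea of the proof of (ii)$\Rightarrow$(i), although we
avoid the $H^p$ estimates, $p<1$, for Cauchy integrals used there. All these
steps are proved below.

\subsection{Clark measures and composition operators}
The other principal result of \cite{AD20} concerns the operator
$\cph q=q\circ\ph$. For $d=1$, it is due to Cima and Matheson \cite{CM97}.

\begin{theorem}[{\cite[Theorem~1.2]{AD20}}]\label{t_cmp}
Let $\ph:\bd\to\Dbb$, $d\ge1$, be holomorphic, and let $\clk_\al^s$ be the
singular part of $\clk_\al[\ph]$. The essential norm of
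$\cph:H^2(\Dbb)\to H^2(\bd)$ satisfies
\[
\|\cph\|_e^2=\sup_{\al\in\Tbb}\|\clk_\al^s\|.
\]
\end{theorem}

In \cite{CM97, AD20}, the upper estimate passes through Nevanlinna counting
functions and the method of Shapiro \cite{Sh87}. We read it off from a harmonic
majorant.

\subsection*{Organization of the paper}
Section~\ref{s_plh} lists the textbook facts that we take for granted and
records a polarization identity. Formula \eqref{e_one} is obtained in
Section~\ref{s_inner}. Section~\ref{s_model} contains \eqref{e_two} and the
proof of Theorem~\ref{t_main}. Theorem~\ref{t_cmp} is proved, independently, in
Section~\ref{s_cmp}.

\section{Pluriharmonic measures}\label{s_plh}

\subsection{Poisson integrals}
We need the following basic facts; see \cite[Chaps.~3 and~5]{Ru80}.
\begin{itemize}
\item[(P1)] If $h\in H^2$, then $h=(h\si)_+=P[h\si]$ in $\bd$. If, in addition,
$h\not\equiv0$, then $h\ne0$ $\si$-a.e.
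\item[(P2)] A measure is determined by its Poisson integral. Hence, by
weak$^*$ compactness, if $\sup_r\|\mu_r\|<\infty$ and $P[\mu_r]\to P[\mu]$
pointwise, then $\mu_r\to\mu$ weak$^*$.
\item[(P3)] (Fatou's theorem.) The radial limit of $P[\mu]$ exists $\si$-a.e.\
and is the density of the absolutely continuous part of $\mu$.
\end{itemize}
By (P1), a holomorphic $\ph:\bd\to\Dbb$ satisfies $\ph\ne\al$ $\si$-a.e.\ for
each $\al\in\Tbb$. So \eqref{e_clark} and (P3) show that the Clark measures of
an inner function are singular.

\subsection{Pluriharmonic measures and Cauchy kernels}
The next lemma is proved in the same way as its special case
\cite[Proposition~3.5]{AD20}.

\begin{lemma}\label{l_polar}
If $P[\mu]=a+\overline b$ with $a$, $b$ holomorphic in $\bd$, then
\[
\int C(z,\za)C(\za,w)\,d\mu(\za)=\bigl(a(z)+\overline{b(w)}\bigr)C(z,w),
\quad z,w\in\bd.
\]
In particular, $\mu_+=a+\overline{b(0)}$.
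\end{lemma}

\begin{proof}
Both sides are holomorphic in $(z,\overline w)$. They agree for $w=z$ by the
definition of $P$, so they have the same Taylor coefficients at the origin.
For the last assertion, take $w=0$.
\end{proof}

\section{Clark measures of inner functions}\label{s_inner}

Replacing $I$ by $\overline\al I$ leaves $\kla$, $\ksm$ and $K_w$ unchanged,
and reduces Theorem~\ref{t_main} to the case $\al=1$. So, in this section and
the next, $\clk=\clk_1[I]$ and $U=U_1$. Thus,
\begin{equation}\label{e_sigma}
P[\clk]=\frac{1-|I|^2}{|1-I|^2}
=\frac1{1-I}+\overline{\left(\frac I{1-I}\right)}.
\end{equation}

\begin{lemma}\label{l_one}
As $r\to1-$, the functions $\za\mapsto I(r\za)$ tend to $1$ in $L^2(\clk)$.
\end{lemma}

\begin{proof}
Apply (P1) to $h(z)=1-I(rz)$. The Cauchy--Schwarz inequality gives
\[
|1-I(r^2\za)|^2\le\int P(r\za,\xi)\,|1-I(r\xi)|^2\,d\si(\xi),\quad\za\in\spd.
\]
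Since $P(r\za,\xi)=P(r\xi,\za)$, integration against $\clk$ and
\eqref{e_sigma} yield
\[
\int|1-I(r^2\za)|^2\,d\clk(\za)\le\int\bigl(1-|I(r\xi)|^2\bigr)\,d\si(\xi).
\]
The right-hand side tends to $0$ because $I$ is inner.
\end{proof}

\begin{proposition}\label{p_dense}
The holomorphic polynomials are dense in $L^2(\clk)$.
\end{proposition}

\begin{proof}
Let $X$ be their closure. Write $u\cdot v=\sum u_jv_j$ and
$\nabla=(\partial/\partial z_1,\dots,\partial/\partial z_d)$. For $n\ge1$ and
$0<r<1$, put
\[
g(z)=g_{n,r}(z)=\int_0^r\bigl(\nabla (I^n)\bigr)(tz)\,dt.
\]
The components of $g$ are holomorphic for $|z|<1/r$, so they belong to $X$.
We compare $g(\za)$ with $\overline\za$ for $\za\in\spd$. In the normal
direction,
\begin{equation}\label{e_normal}
(g(\za)-\overline\za)\cdot\za=I^n(r\za)-I^n(0)-1.
\end{equation}

Next, for $0\le t<1$, let $m_n(t)$ be the maximum of
$|(\nabla(I^n))(t\za)\cdot\tau|$ over all $\za,\tau\in\spd$ with
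$\langle\tau,\za\rangle=0$. For such a pair, $t\za+\lambda\tau\in\bd$ whenever
$|\lambda|^2<1-t^2$. Hence $m_n(t)\le(1-t^2)^{-1/2}$ by Cauchy's estimate. Also,
$m_n(t)\to0$ for each $t$, since $I^n\to0$ locally uniformly in $\bd$. By
dominated convergence, $\er_n:=\int_0^1m_n(t)\,dt\to0$, and we have
\begin{equation}\label{e_tangent}
|(g(\za)-\overline\za)\cdot\tau|=|g(\za)\cdot\tau|\le\er_n
\quad\text{for }\tau\in\spd,\ \langle\tau,\za\rangle=0.
\end{equation}

Together, \eqref{e_normal} and \eqref{e_tangent} give
\[
|g(\za)-\overline\za|\le n\,|1-I(r\za)|+|I(0)|^n+\er_n,\quad\za\in\spd.
\]
Choose $n$ large and then $r$ close to $1$. By Lemma~\ref{l_one}, the
right-hand side becomes arbitrarily small in $L^2(\clk)$. So
$\overline{\za_j}\in X$ for all $j$.

Multiplication by a holomorphic polynomial $q$ preserves $X$, whence
$\overline{\za_j}\,q\in X$. Passing to the closure, we get
$\overline{\za_j}X\subset X$. Thus $X$ contains all polynomials in $\za$ and
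$\overline\za$, and $X=L^2(\clk)$ by the Stone--Weierstrass theorem.
\end{proof}

\section{The large and the small model spaces}\label{s_model}

\subsection{The Clark operator is unitary}\label{ss_unitary}
By Lemma~\ref{l_polar} and \eqref{e_sigma},
\[
\int C(z,\za)C(\za,w)\,d\clk(\za)
=\frac{1-I(z)\overline{I(w)}}{(1-I(z))(1-\overline{I(w)})}\,C(z,w).
\]
In other words, $(UK_w,UK_z)_{L^2(\clk)}=K_w(z)=(K_w,K_z)_{H^2}$. The kernels
$K_w$ span a dense subspace of $\kla$, so $U$ extends uniquely to a linear
isometry of $\kla$ into $L^2(\clk)$. Its adjoint is given by
\begin{equation}\label{e_adj}
(U^*f)(z)=(f,UK_z)_{L^2(\clk)}=(1-I(z))\,(f\clk)_+(z),\quad z\in\bd.
\end{equation}
The Taylor coefficients of $(f\clk)_+$ are positive multiples of the inner
products of $f$ with the holomorphic monomials. Therefore, $U^*f=0$ implies
$f=0$ by Proposition~\ref{p_dense}, and $U$ is unitary.

\subsection{The Clark operator as a weak limit}
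For $0<r<1$, define a weight $\si$-a.e.\ on $\spd$ by
\begin{equation}\label{e_rho}
\rho_r=\frac{1-r^2}{|1-rI|^2}=\sum_{k\in\mathbb Z}r^{|k|}I^k
=\frac1{1-rI}+\overline{\left(\frac{rI}{1-rI}\right)}.
\end{equation}

\begin{proposition}\label{p_weak}
If $F\in\kla$, then $F\rho_r\si\to(UF)\clk$ weak$^*$ as $r\to1-$.
\end{proposition}

\begin{proof}
By (P1), the last expression in \eqref{e_rho}, evaluated inside the ball, is
$P[\rho_r\si]$. Its value at the origin shows that
$M:=\sup_r\int\rho_r\,d\si$ is finite. So $\rho_r\si\to\clk$ weak$^*$ by
\eqref{e_sigma} and (P2).

Since $F\perp I^kF$ for all $k\ge1$, the series in \eqref{e_rho} gives
\begin{equation}\label{e_crofoot}
\int|F|^2\rho_r\,d\si=\|F\|_{H^2}^2.
\end{equation}
Hence $\|F\rho_r\si\|\le\sqrt M\,\|F\|_{H^2}$. Likewise,
$\|(UF)\clk\|\le\sqrt{\|\clk\|}\,\|F\|_{H^2}$. By linearity and density, it is
therefore enough to consider $F=K_w$. Write
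\[
K_w=(1-\overline{I(w)})\,C(\cdot,w)+\overline{I(w)}\,C(\cdot,w)\,(1-I).
\]
The first summand is continuous on $\spd$, so its product with $\rho_r\si$
tends weak$^*$ to its product with $\clk$, which is $(UK_w)\clk$. The product
of the second summand with $\rho_r\si$ tends to $0$ in norm. Indeed,
$|1-I|\le|1-rI|+(1-r)\le2|1-rI|$, and so
\[
\left(\int|1-I|\,\rho_r\,d\si\right)^2
\le M\int|1-I|^2\rho_r\,d\si\le4M(1-r^2).\qedhere
\]
\end{proof}

\subsection{The image of the small model space}

\begin{proof}[Proof of Theorem~\ref{t_main}]
We have seen in Section~\ref{ss_unitary} that $U$ is unitary. Put $F=U^*f$, so
that $f=UF$.

(i)$\Rightarrow$(ii)
By assumption, $G=I\overline F\in H^2_0$. By \eqref{e_rho},
\[
F\rho_r=\frac F{1-rI}+\overline{\left(\frac{rG}{1-rI}\right)}
\quad\si\text{-a.e.}
\]
Both fractions are in $H^2$. So, by (P1), the right-hand side, evaluated inside
the ball, is $P[F\rho_r\si]$. Letting $r\to1-$ and using
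Proposition~\ref{p_weak}, we obtain
\[
P[f\clk]=\frac F{1-I}+\overline{\left(\frac G{1-I}\right)}\quad\text{in }\bd.
\]
This function is pluriharmonic.

(ii)$\Rightarrow$(i)
Write $P[f\clk]=a+\overline b$ with $a$, $b$ holomorphic and $b(0)=0$. Then
$P[\overline f\clk]=b+\overline a$, so Lemma~\ref{l_polar} and \eqref{e_adj}
give
\[
F=(1-I)\,a,\qquad U^*\overline f=(1-I)\bigl(b+\overline{a(0)}\bigr).
\]
The second equality shows that $(1-I)b\in H^2_0$. Since $I\ne1$ $\si$-a.e.,
both $a$ and $b$ have finite radial limits $\si$-a.e. The measure $f\clk$ is
singular, so $a+\overline b=0$ $\si$-a.e.\ by (P3). Consequently, on the
sphere,
\[
I\overline F=(I-1)\,\overline a=(1-I)\,b\in H^2_0.\qedhere
\]
\end{proof}

\begin{rem}
The geometry of the ball enters only through the bound
$m_n(t)\le(1-t^2)^{-1/2}$ in Proposition~\ref{p_dense}. Without that
proposition, the above argument still proves that (i) and (ii) are equivalent
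for every $f$ in the range of the isometry $U$.
\end{rem}

\section{Composition operators}\label{s_cmp}

Now let $\ph:\bd\to\Dbb$, $d\ge1$, be any holomorphic function. Put
\[
p(w,\al)=\frac{1-|w|^2}{|\al-w|^2},\quad w\in\Dbb,\ \al\in\Tbb,
\]
and $E=\{\za\in\spd:|\ph(\za)|<1\}$. Since $\|\clk_\al\|=P[\clk_\al](0)$, it
follows from \eqref{e_clark} and (P3) that
\begin{equation}\label{e_s}
s(\al):=\|\clk_\al^s\|=p(\ph(0),\al)-\int_Ep(\ph,\al)\,d\si.
\end{equation}

For the upper estimate, we run the usual proof that $\cph$ is bounded, by
harmonic majorants, on the subspaces $w^nH^2(\Dbb)$. These subspaces are also
used in \cite{Sh87}, and the idea of composing Poisson integrals with $\ph$ to
study compactness goes back to Sarason \cite{Sa90}. The lower estimate is the
reproducing kernel test of \cite{CM97, AD20}.

\begin{proof}[Proof of Theorem~\ref{t_cmp}]
\emph{Upper estimate.} For $n\ge0$, put
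\[
s_n(\al)=p(\ph(0),\al)-\int_E(1-|\ph|^{2n})\,p(\ph,\al)\,d\si.
\]
The integrand is continuous in $\al$ and does not exceed
$n(1-|\ph|^2)^2(1-|\ph|)^{-2}\le4n$. So $s_n\in C(\Tbb)$. By \eqref{e_s} and
monotone convergence, $s_n$ decreases to $s$. Let $L=\lim_n\max_\Tbb s_n$. The
nonempty compact sets $\{s_n\ge L\}$ decrease, so they have a common point.
Hence $L\le\sup_\Tbb s$.

Let $q$ be a polynomial in one complex variable $w$, and let
$h\in C(\overline\Dbb)$ be the harmonic extension of $|q|^2$ from $\Tbb$. Then
$|q|^2\le h$ on $\overline\Dbb$. Also, $\int h\circ\ph\,d\si=h(\ph(0))$, because
$h\circ\ph$ is bounded and harmonic in $\bd$. Therefore,
\begin{align*}
\|\cph(w^nq)\|_{H^2}^2
&\le\int|\ph|^{2n}\,(h\circ\ph)\,d\si\\
&=h(\ph(0))-\int_E(1-|\ph|^{2n})\,(h\circ\ph)\,d\si\\
&=\int_\Tbb|q|^2s_n\,d\si_1\le\|q\|_{H^2(\Dbb)}^2\max_\Tbb s_n,
\end{align*}
where the last equality follows from Poisson's formula for $h$ and Fubini's
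theorem. For $n=0$, this shows that $\cph$ is bounded. In general, it shows
that the restriction of $\cph$ to $w^nH^2(\Dbb)$, a subspace of finite
codimension, has squared norm at most $\max_\Tbb s_n$. Thus
$\|\cph\|_e^2\le L\le\sup_\Tbb s$.

\emph{Lower estimate.} Fix $\al\in\Tbb$ and put
$k_r(w)=\sqrt{1-r^2}/(\al-rw)$, $0<r<1$. These unit vectors of $H^2(\Dbb)$ tend
weakly to $0$ as $r\to1-$, so
$\|\cph\|_e\ge\limsup_{r\to1-}\|\cph k_r\|_{H^2}$. For $|w|\le1$, we have
\[
|k_r(w)|^2=p(rw,\al)-\frac{r^2(1-|w|^2)}{|\al-rw|^2}.
\]
The last fraction vanishes for $|w|=1$. For $|w|<1$ it is at most $p(w,\al)$,
because $|\al-rw|^2-r|\al-w|^2=(1-r)(1-r|w|^2)\ge0$. Using the mean value
property of the bounded harmonic function $p(r\ph,\al)$, we obtain
\[
\|\cph k_r\|_{H^2}^2\ge p(r\ph(0),\al)-\int_Ep(\ph,\al)\,d\si.
\]
By \eqref{e_s}, the right-hand side tends to $s(\al)$. Hence
$\|\cph\|_e^2\ge s(\al)$ for every $\al\in\Tbb$.
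\end{proof}

\begin{thebibliography}{99}

\bibitem{AD19}
A.~B. Aleksandrov and E.~Doubtsov, \emph{Pluriharmonic Clark measures and
analogs of model spaces}, C. R. Math. Acad. Sci. Paris \textbf{357} (2019),
no.~1, 7--12.

\bibitem{AD20}
A.~B. Aleksandrov and E.~Doubtsov, \emph{Clark measures on the complex sphere},
J. Funct. Anal. \textbf{278} (2020), no.~2, 108314; arXiv:1904.04308.

\bibitem{ADdBR}
A.~B. Aleksandrov and E.~Doubtsov, \emph{Clark measures and de
Branges--Rovnyak spaces in several variables}, arXiv:2009.06300.

\bibitem{AD24}
A.~B. Aleksandrov and E.~Doubtsov, \emph{Dominant sets for model spaces in
several variables}, Mat. Zametki \textbf{115} (2024), no.~2, 162--169;
arXiv:2305.11025.

\bibitem{Ca24}
M.~Calzi, \emph{Clark measures on bounded symmetric domains},
arXiv:2403.05429.

\bibitem{CM97}
J.~A. Cima and A.~L. Matheson, \emph{Essential norms of composition operators
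and Aleksandrov measures}, Pacific J. Math. \textbf{179} (1997), no.~1, 59--64.

\bibitem{Cl72}
D.~N. Clark, \emph{One dimensional perturbations of restricted shifts},
J. Analyse Math. \textbf{25} (1972), 169--191.

\bibitem{CR72}
B.~Cole and R.~M. Range, \emph{$A$-measures on complex manifolds and some
applications}, J. Funct. Anal. \textbf{11} (1972), 393--400.

\bibitem{Cr94}
R.~B. Crofoot, \emph{Multipliers between invariant subspaces of the backward
shift}, Pacific J. Math. \textbf{166} (1994), no.~2, 225--246.

\bibitem{Do20}
E.~Doubtsov, \emph{Clark measures on the torus}, Proc. Amer. Math. Soc.
\textbf{148} (2020), no.~5, 2009--2017; arXiv:1909.01944.

\bibitem{Po93}
A.~G. Poltoratski, \emph{Boundary behavior of pseudocontinuable functions},
Algebra i Analiz \textbf{5} (1993), no.~2, 189--210.

\bibitem{Ru80}
W.~Rudin, \emph{Function theory in the unit ball of $\mathbb{C}^n$},
Grundlehren Math. Wiss., vol.~241, Springer-Verlag, New York--Berlin, 1980.

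\bibitem{Sa90}
D.~Sarason, \emph{Composition operators as integral operators}, Analysis and
partial differential equations, Lecture Notes in Pure and Appl. Math.,
vol.~122, Dekker, New York, 1990, pp.~545--565.

\bibitem{Sh87}
J.~H. Shapiro, \emph{The essential norm of a composition operator},
Ann. of Math. (2) \textbf{125} (1987), no.~2, 375--404.

\end{thebibliography}

\end{document}
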